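\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}

\title{$G_\delta$ covers of $\beta D$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short diagonal proof of the theorem of Spadaro and Szeptycki that some compact space has a $G_\delta$ cover in which no continuum many members have dense union. No space needs to be constructed: the Stone--\v{C}ech compactification of a discrete space is already an example, and the proof uses only its extension property. The general form of their theorem follows with $2^\kappa$ in place of $\kappa^+$. We also use $\beta D$ to shorten the proof of Usuba's optimal lower bound.
\end{abstract}

\section{Introduction}

In 1969 Arhangel'skii \cite{A} proved that a first-countable compact space has at most $\mathfrak{c}$ points. His theorem can be read as a covering property. Let $X_\delta$ be the set $X$ with the topology whose base consists of the $G_\delta$ subsets of $X$. Let $L(Y)$ be the Lindel\"of number of a space $Y$, and let $wL(Y)$ be its weak Lindel\"of number, the least infinite $\kappa$ such that from each open cover of $Y$ one can select at most $\kappa$ sets whose union is dense. When $X$ is first-countable, $X_\delta$ is discrete, so the theorem says that $L(X_\delta)$ and $wL(X_\delta)$ are at most $\mathfrak{c}$. Arhangel'skii asked whether first countability can be dropped.

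\begin{question}\label{QA}
Does every compact space $X$ satisfy $L(X_\delta)\leq\mathfrak{c}$, or at least $wL(X_\delta)\leq\mathfrak{c}$?
\end{question}

The first inequality holds for linearly ordered compacta \cite{FW} and for countably tight compacta \cite{P}, and the second holds for ccc compacta \cite{J}. That the first fails in general follows from work of Mycielski \cite{M} and of Gorelic \cite{G}. The second was refuted by Spadaro and Szeptycki \cite[Theorem 3]{SS}. Starting from a compact space partitioned into $\kappa$ many $G_\delta$ sets, they built, as an inverse limit of length $\kappa^+$, a compact space with a $G_\delta$ cover in which no $\kappa$ members have dense union. For $\kappa=\mathfrak{c}$ this gives a compact $X$ with $wL(X_\delta)=\mathfrak{c}^+$.

Usuba \cite{U} then showed that the Alexandroff duplicate $A(X)$ satisfies $wL(A(X)_\delta)=L(X_\delta)$. The shortest earlier proof that we know combines this with the argument of \cite[Theorem 1]{SS}. One covers the $\kappa^+$-th power of the given space by means of the pigeonhole principle. One then bounds the coordinates used by $\kappa$ members of the cover in order to find a point that they miss. Finally one passes to the duplicate, which is again compact, to make that point isolated.

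The proof below has none of these steps. We show directly that each point of $\beta D$ lies in a $G_\delta$ set containing at most one isolated point. This set is the preimage of one piece of the partition, intersected with one clopen set.

The ideas have classical sources. Our diagonal step is a topological form of the Ulam--Tarski argument that $2^\kappa$ is non-measurable whenever $\kappa$ is (see \cite{Ul} and \cite[Chapter 12]{GJ}). That $D$ is closed in $(\beta D)_\delta$ when $|D|$ is non-measurable amounts to the well-known realcompactness of such discrete spaces \cite[Chapters 8 and 12]{GJ}. Gorelic \cite{G} and Usuba \cite{U} used $G_\delta$ covers of spaces of ultrafilters to estimate Lindel\"of numbers, and isolated points are also what makes Usuba's duplicate work. What we contribute is the direct argument from the partition to the cover of $\beta D$, which uses none of these results and involves neither measures nor realcompactness.

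In Section 2 we prove the theorem of Spadaro and Szeptycki and recover the exact value $\mathfrak{c}^+$. In Section 3, which is independent of Section 2, we treat Usuba's extension to larger cardinals.

Spaces are Hausdorff, and the members of a partition are non-empty. For a discrete space $D$, the space $\beta D$ is compact, $D$ is a dense set of isolated points of $\beta D$, and every map from $D$ into a compact space extends continuously to $\beta D$ (see \cite[Section 3.6]{E}). Section 2 needs no other facts about $\beta D$.

\section{A counterexample to Arhangel'skii's question}

\begin{theorem}\label{main}
Let $K$ be a non-empty compact space partitioned into $\kappa$ many $G_\delta$ sets, and let $D$ be a discrete space with $|D|\leq 2^\kappa$. Then $\beta D$ has a $G_\delta$ cover in which no subcollection of size less than $|D|$ has dense union.
\end{theorem}

\begin{proof}
Let $\{G_\alpha:\alpha<\kappa\}$ be the partition, and regard the points of $D$ as distinct functions from $\kappa$ to $\{0,1\}$. Extend each coordinate map $d\mapsto d(\alpha)$ to a continuous $\pi_\alpha:\beta D\to\{0,1\}$.

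Fix $p\in\beta D$ and define $a:\kappa\to\{0,1\}$ by $a(\alpha)=\pi_\alpha(p)$. For each $d\in D\setminus\{a\}$, choose a coordinate $\alpha$ at which $d$ differs from $a$, and choose a point $f(d)\in G_\alpha$. If $a\in D$, let $f(a)$ be any point of $K$. Extend $f$ to a continuous map $f:\beta D\to K$, and let $G_\gamma$ be the piece containing $f(p)$. Then
$$H_p=\{x\in\beta D: f(x)\in G_\gamma \text{ and } \pi_\gamma(x)=a(\gamma)\}$$
is a $G_\delta$ set containing $p$. No $d\in D\setminus\{a\}$ belongs to $H_p$: if $f(d)\in G_\gamma$, then $\gamma$ is the coordinate chosen for $d$, so $\pi_\gamma(d)\neq a(\gamma)$.

Thus each member of the cover $\{H_p:p\in\beta D\}$ contains at most one point of $D$. These points are isolated, so a subcollection with dense union must cover $D$, and therefore has at least $|D|$ members.
\end{proof}

Taking $|D|=2^\kappa>\kappa$ we obtain \cite[Theorem 3]{SS} in full. A set which is dense in $(\beta D)_\delta$ is also dense in $\beta D$, so $wL((\beta D)_\delta)\geq 2^\kappa$. The partition of $[0,1]$ into singletons allows $\kappa=\mathfrak{c}$, and this answers Question \ref{QA}.

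A routine upper bound now gives the exact value found in \cite[Corollary 4]{SS}.

\begin{corollary}\label{exact}
If $D$ is a discrete space of cardinality $\mathfrak{c}^+$ or $2^{\mathfrak{c}}$, then $wL((\beta D)_\delta)=|D|$.
\end{corollary}

\begin{proof}
Theorem \ref{main} with $K=[0,1]$ gives $wL((\beta D)_\delta)\geq|D|$. For the other inequality it suffices to find a dense subset of $(\beta D)_\delta$ of size at most $|D|$. Choose one cluster point in $\beta D$ for each sequence in $D$, and let $S$ be the set of chosen points. Then $|S|\leq|D|^{\aleph_0}=|D|$.

Suppose that $p\in\bigcap_{n<\omega}U_n$, where each $U_n$ is open in $\beta D$. Take a decreasing sequence of open neighbourhoods $V_n$ of $p$ with $\overline{V_n}\subset U_n$, and pick $d_n\in V_n\cap D$. Every cluster point of $(d_n)$ lies in $\bigcap_n\overline{V_n}$. Hence $S$ meets $\bigcap_n U_n$.
\end{proof}

One feature of the original example is lost, although it is not part of the theorem: the space in \cite{SS} has weight $\mathfrak{c}^+$, while $\beta D$ has weight $2^{|D|}$.

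\section{Larger weak Lindel\"of numbers}

Following Bagaria and Magidor \cite{BM}, call an uncountable cardinal $\kappa$ \emph{$\omega_1$-strongly compact} if every $\kappa$-complete proper filter on any set extends to a countably complete ultrafilter. Usuba \cite{U} proved that these are exactly the uncountable cardinals which bound $wL(X_\delta)$ for all compact $X$. His examples are duplicates of spaces of fine ultrafilters, and their verification uses an elementary submodel. Here too $\beta D$ suffices.

We identify $\beta D$ with the set of ultrafilters on $D$. For $A\subset D$, the set $\overline{A}=\{p: A\in p\}$ is clopen and $\overline{A}\cap D=A$. The $G_\delta$ sets below are of the kind used in \cite{G} and \cite{U}.

\begin{theorem}\label{filter}
Let $\kappa$ be infinite. Suppose that $\mathcal{F}$ is a $\kappa^+$-complete proper filter on a set $D$ and that no countably complete ultrafilter extends $\mathcal{F}$. Then $wL((\beta D)_\delta)>\kappa$.
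\end{theorem}

\begin{proof}
Each $p\in\beta D$ contains sets $A_n$, for $n<\omega$, such that $D\setminus\bigcap_n A_n\in\mathcal{F}$. Indeed, either $p$ contains the complement of a member of $\mathcal{F}$, or $p$ extends $\mathcal{F}$ and so has countably many members with empty intersection. Put $H_p=\bigcap_n\overline{A_n}$. This is a $G_\delta$ set containing $p$, and $D\setminus H_p\in\mathcal{F}$. By $\kappa^+$-completeness, the union of any $\kappa$ members of the cover $\{H_p:p\in\beta D\}$ misses a point of $D$, and that point is isolated.
\end{proof}

\begin{corollary}{\em (Usuba)}
If an uncountable cardinal $\kappa$ is not $\omega_1$-strongly compact, then $wL(X_\delta)>\kappa$ for some compact space $X$.
\end{corollary}

\begin{proof}
Any cardinal above an $\omega_1$-strongly compact cardinal is $\omega_1$-strongly compact, and the least one, if it exists, is a limit cardinal \cite{BM}. So $\kappa^+$ is not $\omega_1$-strongly compact, and there is a filter as in Theorem \ref{filter}.
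\end{proof}

\end{document}
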